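\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\abb}{{\alpha\bar\beta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Gradient K\"ahler-Ricci solitons and flat limits]
{Gradient K\"ahler-Ricci solitons and flat limits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chau and Tam which
decides when the rescaled metrics of a gradient K\"ahler-Ricci soliton converge
to a complete flat metric. One integration along the flow leads to an exact
formula for these metrics, and convergence, flatness, completeness and the
biholomorphism with $\C^n$ are read off from it. We also shorten the proof of
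their companion theorem on general K\"ahler-Ricci flows.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the main theorem of Chau and Tam
\cite{CT}, which concerns the long time behavior of gradient K\"ahler-Ricci
solitons. We also treat their second theorem, on flows which need not be
solitons. Both results arose from Shi's approach \cite{Sh1} to Yau's conjecture
that a complete noncompact K\"ahler manifold of positive bisectional curvature is
biholomorphic to $\C^n$. (A proof of the conjecture has recently been announced
in \cite{O}. It is not used here.)

Let $(M^n,g)$ be a connected complete noncompact K\"ahler manifold with scalar
curvature $R$. It is a \emph{gradient K\"ahler-Ricci soliton} if
\begin{equation}\label{soliton}
\nabla^2f=\Ric+2\rho g
\end{equation}
for a real function $f$ and a constant $\rho$, and the vector field
$X=-\frac12\nabla f$ generates a family of biholomorphisms $\varphi_t$ of $M$.
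The metrics $g(t)=\varphi_t^*g$ then solve
\begin{equation}\label{flow}
\frac{\p}{\p t}g(t)=-\varphi_t^*(\nabla^2f)=-\Ric(g(t))-2\rho g(t).
\end{equation}
Other conventions multiply $f$ or $t$ by a positive constant, which affects
nothing below. We write $|\cdot|_t$ for the norm of $g(t)$, and consider two
classes of solitons:
\begin{enumerate}
\item[(S)] steady: $\rho=0$, $\Ric>0$, and $R$ attains its maximum;
\item[(E)] expanding: $\rho>0$ and $\Ric\ge0$.
\end{enumerate}
In both classes $\nabla^2f>0$, and we will see that $X$ has exactly one zero,
called the \emph{equilibrium point}. The main theorem is:

\begin{thm}[{\cite[Theorem 1.1]{CT}}]\label{main}
Let $(M,g)$ be a soliton of class {\rm(S)} or {\rm(E)} with equilibrium point
$p$. Fix $v\in T^{1,0}_pM$ with $|v|_0=1$, and put $h(t)=g(t)/|v|_t^2$. The
following are equivalent:
\begin{enumerate}
\item[(a)] for every sequence $t_k\to\infty$, a subsequence of $h(t_k)$ converges
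on compact sets to a complete flat K\"ahler metric on $M$;
\item[(b)] $\Ric(p)=\beta g(p)$ for some constant $\beta$.
\end{enumerate}
If they hold, then $M$ is biholomorphic to $\C^n$, and the whole family $h(t)$
converges in $C^\infty$ on compact sets as $t\to\infty$.
\end{thm}

The substance is that (b) implies (a). In \cite{CT} this is proved by comparing
lengths at different points, bounding the Christoffel symbols and all derivatives
of the curvature, and extracting a limit by elliptic estimates. Completeness
needs a separate argument by contradiction, and the identification with $\C^n$
uses a theorem of Greene and Wu on convex functions.

Chau and Tam \cite{CT2} later showed that $M$ is biholomorphic to $\C^n$ even
without (b), by quoting the theorem of Rosay-Rudin \cite{RR} and Varolin \cite{V}
on basins of attraction. That argument does not address the metrics $h(t)$. The
work closest to ours is that of Bryant \cite{B}, who constructed, in class (S)
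and without (b), global holomorphic coordinates in which $X$ is linear. The
shortest route to Theorem \ref{main} from the literature that we know is to quote
such a linearization theorem, Bryant's or the classical local one of Poincar\'e,
and to compute $h(t)$ in the resulting coordinates. The difficulty then lies in
the theorem quoted.

Our observation is that under (b) no normal form theory is needed. All directions
at $p$ contract at one rate $e^{-\lambda t}$, so for any holomorphic chart $z$
centered at $p$ the limit
\[
w=\lim_{t\to\infty}e^{\lambda t}\,z\circ\varphi_t
\]
exists by a one-line estimate. It maps $M$ biholomorphically onto $\C^n$, and in
these coordinates $h_\abb(w,t)=g_\abb(e^{-\lambda t}w)$. No curvature estimate,
elliptic theory, power series construction or compactness theorem for metrics is
involved, and the two classes are treated together. The limit is a classical
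device of Koenigs \cite{K}; for automorphisms of $\C^n$ it appears in
\cite[\S9]{RR}. We prove everything that we use about it.

Next we turn to general flows. Suppose that $(M,g)$ has bounded nonnegative
holomorphic bisectional curvature and that, for some constant $a$,
\begin{equation}\label{decay}
\frac1{\operatorname{Vol}B_x(r)}\int_{B_x(r)}R\le\frac a{1+r^2}
\qquad\text{for all }x\in M,\ r>0.
\end{equation}
Shi \cite{Sh1,Sh2} showed that the flow $\frac{\p}{\p t}g(t)=-\Ric(g(t))$ with
$g(0)=g$ exists for all time, and sought a flat metric as a limit of
$g(t)/|v|_t^2$. Chen and Zhu \cite{CZ} pointed out that the completeness of such
a limit needs proof. The second theorem of Chau and Tam supplies it for small
$a$.

\begin{thm}[{\cite[Theorem 1.2]{CT}}]\label{second}
There is $C(n)>0$ with the following property. Let $(M^n,g)$ be a complete
noncompact K\"ahler manifold with bounded nonnegative holomorphic bisectional
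curvature, let $v\in T_p^{1,0}M$ be a unit vector at some point $p$, and let
$t_k\to\infty$. Assume that
\begin{enumerate}
\item[(i)] \eqref{decay} holds with $a=C(n)$; and
\item[(ii)] at the point $p$, the metrics $h_k=g(t_k)/|v|^2_{t_k}$ are uniformly
equivalent to $g$.
\end{enumerate}
Then a subsequence of $h_k$ converges in $C^\infty$ on compact sets to a complete
flat K\"ahler metric. In particular, $M$ is holomorphically covered by $\C^n$.
\end{thm}

Here we start from the same results of Shi and Ni-Tam as \cite{CT}, but take the
limit of the connections first. Completeness then reduces to a differential
inequality for the speed of a geodesic.

Sections 2 and 3 contain the whole proof of Theorem \ref{main}. Section 4 is
independent of them and proves Theorem \ref{second}.

\section{A necessary condition for a rescaled limit}

Let $p$ be a zero of $X$, and regard $A=\frac12\nabla^2f(p)$ as a symmetric
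endomorphism of $T_pM$. The linearization of $X$ at $p$ is $-A$, so
\begin{equation}\label{linear}
(d\varphi_t)_p=e^{-tA}.
\end{equation}
By \eqref{soliton}, condition (b) says that $A$ is a multiple of the identity.
Hence the implication from (a) to (b) is contained in the following statement.
Its proof is that of \cite[Theorem 2.1]{CT}, written without coordinates.

\begin{thm}
Suppose $t_k\to\infty$, $\sigma_k>0$, and $\sigma_kg(t_k)$ converges at $p$ to a
positive definite form. Then $A$ is a multiple of the identity.
\end{thm}

\begin{proof}
Let $u_1,u_2$ be unit eigenvectors of $A$ with eigenvalues $\lambda_1,\lambda_2$.
By \eqref{linear}, $|u_1|_t/|u_2|_t=e^{(\lambda_2-\lambda_1)t}$. This ratio is
unchanged by scaling the metric, so it has a finite positive limit along $t_k$.
Thus $\lambda_1=\lambda_2$.
\end{proof}

\section{A sufficient condition for a rescaled limit}

In this section $(M,g)$ is of class (S) or (E). The first two lemmas are standard
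(compare \cite[\S20]{H}, \cite{CT}, \cite{CT2}), and we include their proofs.

\begin{lem}\label{zero}
The vector field $X$ has a zero.
\end{lem}

\begin{proof}
In class (E) we have $\nabla^2f\ge2\rho g$. So $f$ grows at least quadratically
in the distance from a fixed point, and attains a minimum. In class (S) we have
$\nabla^2f=\Ric$, and the contracted Bianchi identity gives
\[
\tfrac12dR=\dv\nabla^2f=d\Delta f+\Ric(\nabla f,\cdot)=dR+\Ric(\nabla f,\cdot).
\]
Since $\Ric>0$, it follows that $\nabla f=0$ where $R$ is maximal.
\end{proof}

Fix a zero $p$ of $X$, and let $B(r)$ be the open $g$-ball of radius $r$ about
$p$.

\begin{lem}\label{contract}
If $c>0$ and $\nabla^2f\ge2cg$ on $B(r)$, then
$\varphi_t(B(r))\subset B(e^{-ct}r)$ for all $t\ge0$. Consequently
$\varphi_t\to p$ uniformly on compact sets, and $p$ is the only zero of $X$.
\end{lem}

\begin{proof}
By \eqref{flow}, $g(t)\le g$. Thus $\varphi_t$ does not increase distances, and
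since it fixes $p$ it maps $B(r)$ into itself. Now \eqref{flow} gives
$\frac{\p}{\p t}g(t)\le-2cg(t)$ on $B(r)$, so $\varphi_t^*g\le e^{-2ct}g$ there.
Applying this to minimal geodesics from $p$ proves the inclusion. Since
$\nabla^2f>0$ and closed balls are compact, a suitable $c$ exists for every $r$.
\end{proof}

\begin{lem}\label{koenigs}
If $A=\lambda I$, then there is a biholomorphism $F:M\to\C^n$ with
$F\circ\varphi_s=e^{-\lambda s}F$ for all $s\ge0$.
\end{lem}

\begin{proof}
Let $z=(z^1,\dots,z^n)$ be holomorphic coordinates centered at $p$. The
linearization of $X$ at $p$ is $-\lambda I$, so the $\C^n$-valued function
$q=Xz+\lambda z$ vanishes at $p$ together with its differential. Also
$\nabla^2f=2\lambda g$ at $p$, and $\lambda>0$. Hence there are $r,C>0$ such that
$z$ is defined on $B(r)$ and
\[
|q|\le C\,d(p,\cdot)^2,\qquad \nabla^2f\ge\tfrac43\lambda g
\qquad\text{on }B(r).
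\]
The map $F_t=e^{\lambda t}z\circ\varphi_t$ is holomorphic on
$\varphi_t^{-1}(B(r))$. By Lemma \ref{contract} these open sets increase with $t$
and exhaust $M$. The same lemma, with $c=\frac23\lambda$, gives
\begin{equation}\label{key}
\Big|\frac{\p F_t}{\p t}\Big|=e^{\lambda t}\,|q\circ\varphi_t|
\le Cr^2e^{-\lambda t/3}\qquad\text{on }B(r).
\end{equation}
So $F_t$ converges uniformly on $B(r)$ as $t\to\infty$. Since
$F_{t+s}=e^{\lambda s}F_t\circ\varphi_s$, it converges uniformly on every
$\varphi_s^{-1}(B(r))$, and the limit is a holomorphic map $F:M\to\C^n$ with
\begin{equation}\label{conj}
F=e^{\lambda s}F\circ\varphi_s.
\end{equation}

We have $F_t(p)=0$, and $(dF_t)_p=dz_p$ by \eqref{linear}. By Weierstrass's
theorem the same holds for $F$. Thus $F$ maps a neighborhood $U$ of $p$
biholomorphically onto a ball $V$ about $0$. By \eqref{conj}, it maps
$\varphi_s^{-1}(U)$ biholomorphically onto $e^{\lambda s}V$. For large $s$, the
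first set contains any two given points of $M$, and the second contains any given
point of $\C^n$. Hence $F$ is a biholomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Section 2 shows that (a) implies (b). Assume (b), so that $A=\lambda I$, and
identify $M$ with $\C^n$ by the coordinates $w=F$ of Lemma \ref{koenigs}. Then
$\varphi_t(w)=e^{-\lambda t}w$ and $|v|_t^2=e^{-2\lambda t}$. Therefore
\begin{equation}\label{formula}
h_\abb(w,t)=e^{2\lambda t}(\varphi_t^*g)_\abb(w)=g_\abb(e^{-\lambda t}w).
\end{equation}
As $t\to\infty$ this converges, in $C^\infty$ on compact sets, to the constant
positive definite matrix $g_\abb(0)$. A constant Hermitian metric on $\C^n$ is
complete, flat and K\"ahler.
\end{proof}

\section{Rescaled limits of K\"ahler-Ricci flows}

In this section $g(t)$ solves $\frac{\p}{\p t}g(t)=-\Ric(g(t))$, and $\nabla^t$
is its Levi-Civita connection. We quote the following. Parts (1) and (2) are due
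to Shi \cite{Sh1,Sh2} (see also \cite{NT}), and part (3) is
\cite[Corollary 2.1]{NT}.

\begin{thm}\label{shi}
Let $(M^n,g)$ be a complete noncompact K\"ahler manifold with bounded nonnegative
holomorphic bisectional curvature which satisfies \eqref{decay}. Then the flow
starting at $g$ exists for all $t\ge0$, and:
\begin{enumerate}
\item each $g(t)$ is K\"ahler, is uniformly equivalent to $g$ on $M$ with
constants depending on $t$, and has nonnegative holomorphic bisectional
curvature;
\item for each $m\ge0$ there is $C_m$ such that
$|(\nabla^t)^m\Rm(g(t))|_t\le C_mt^{-1-m/2}$ on $M$ for all $t\ge1$;
\item there are $c_1,c_2>0$, depending only on $n$, such that the function
$\mu(t)=\sup_M\log\big(\det g_\abb(0)/\det g_\abb(t)\big)$ satisfies
\[
\mu(t)\le c_1\int_0^r\frac{as}{1+s^2}\,ds,
\qquad\text{where }r^2=c_2t(1+\mu(t)).
\]
\end{enumerate}
\end{thm}

We take $C(n)=2/(3c_1)$, and assume from now on that \eqref{decay} holds with
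$a=C(n)$. The constants $C$, $C_m$ below do not depend on $t$, $T$ or the point
of $M$.

\begin{lem}\label{norms}
If $t\ge T\ge1$, then $|S|_T\le Ct^{1/4}|S|_t$ for every tensor $S$ with one
upper index and any number of lower indices.
\end{lem}

\begin{proof}
By (1), $\mu=\mu(t)$ is finite and nonnegative. By (3),
\[
\mu\le\tfrac13\log\big(1+c_2t(1+\mu)\big)\le\tfrac13\log(1+c_2t)+\tfrac13\mu,
\]
so $e^\mu\le(1+c_2t)^{1/2}$. Since $\Ric\ge0$, the metrics are nonincreasing in
$t$. The eigenvalues of $g_\abb(t)$ relative to $g_\abb(0)$ are thus at most $1$.
Their product is at least $e^{-\mu}$, hence so is each of them. It follows that
\[
g(t)\le g(T)\le g(0)\le Ct^{1/2}g(t).
\]
Use $g(t)\le g(T)$ for the lower indices and $g(T)\le Ct^{1/2}g(t)$ for the upper
one.
\end{proof}

As in \cite[Lemma 4.5]{CT}, we now integrate the evolution equation of the
connection. The bound obtained there is a constant on each ball. The bound
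\eqref{tail} holds on all of $M$ and tends to zero, and this is what makes
completeness easy.

\begin{lem}\label{connection}
As $t\to\infty$, $\nabla^t$ converges in $C^\infty$ on compact sets to a flat
torsion-free connection $D$ which preserves the complex structure. Moreover,
\begin{equation}\label{tail}
|D-\nabla^T|_T\le CT^{-1/4}\qquad\text{on $M$, for all }T\ge1.
\end{equation}
\end{lem}

\begin{proof}
The tensor $E=\frac{\p}{\p t}\nabla^t$ has components
$E^\gamma_{\alpha\beta}=-g^{\gamma\bar\delta}\nabla_\alpha R_{\beta\bar\delta}$,
computed in $g(t)$, and their conjugates. By (2) and Lemma \ref{norms},
\begin{equation}\label{E}
|(\nabla^t)^mE|_T\le C_mt^{-5/4}\qquad(t\ge T\ge1,\ m\ge0).
\end{equation}
Integrating the case $m=0$ over $[T,\infty)$ gives a limit $D$ satisfying
\eqref{tail}.

Let $\Gamma$ denote the Christoffel symbols of $g(t)$ on a compact subset of a
chart. Then $\frac{\p}{\p t}\p^m\Gamma=\p^mE$ is a linear combination of
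components of $(\nabla^t)^jE$, $j\le m$, whose coefficients are polynomials in
$\Gamma,\dots,\p^{m-1}\Gamma$. By induction on $m$ and \eqref{E} with $T=1$, it
is $O(t^{-5/4})$, and $\p^m\Gamma$ is bounded and converges uniformly. So the
convergence is smooth.

Like each $\nabla^t$, the limit $D$ is torsion-free and preserves the complex
structure. By (2) and Lemma \ref{norms}, the curvature of $\nabla^t$, as a tensor
with one upper index, has $g(1)$-norm $O(t^{-3/4})$. Hence $D$ is flat.
\end{proof}

\begin{lem}\label{complete}
The connection $D$ is geodesically complete.
\end{lem}

\begin{proof}
Let $\gamma:[0,\ell)\to M$ be a nonconstant $D$-geodesic with $\ell<\infty$, and
put $u=|\gamma'|_T>0$. Since
$\nabla^T_{\gamma'}\gamma'=(\nabla^T-D)(\gamma',\gamma')$, \eqref{tail} gives
$|u'|\le CT^{-1/4}u^2$. As $g(T)\le g(0)$, we obtain
\[
\frac1{u(s)}\ge\frac1{|\gamma'(0)|_0}-C\ell\,T^{-1/4}\qquad(0\le s<\ell).
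\]
Fix $T$ so large that the right side is positive. Then $\gamma$ has bounded speed
in the complete metric $g(T)$. So $\gamma'$ stays in a compact subset of $TM$,
and $\gamma$ extends past $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By (ii), we may pass to a subsequence for which $h_k(p)$ has a positive definite
limit. Each $h_k$ is parallel for $\nabla^{t_k}$. So if $x_0$ and $x$ lie in a
coordinate ball, $h_k(x)$ is obtained from $h_k(x_0)$ by parallel transport along
the segment joining them. This is a linear ordinary differential equation with
parameter $x$, whose coefficients converge smoothly by Lemma \ref{connection}.
Hence if $h_k(x_0)$ has a positive definite limit, then $h_k$ converges smoothly
to a metric on compact subsets of the ball. Joining any point to $p$ by a finite
chain of such balls, we find that $h_k$ converges in $C^\infty$ on compact sets
to a Hermitian metric $h$ on $M$ with $Dh=0$.

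Since $D$ is torsion-free, it is the Levi-Civita connection of $h$. Thus $h$ is
K\"ahler and flat by Lemma \ref{connection}, and complete by Lemma \ref{complete}
and the Hopf-Rinow theorem. The universal cover of $(M,h)$ is a complete simply
connected flat K\"ahler manifold, and so is biholomorphic to $\C^n$.
\end{proof}

\end{document}
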